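\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\TT{\mathbb{T}}
\def\QQ{\mathcal{Q}}
\def\Y{\mathcal{Y}}
\def\OO{\mathcal{O}}
\def\G{\mathrm{Gr}}
\def\Fl{\mathrm{Fl}}
\def\GL{\mathrm{GL}}
\def\w{\mathsf{w}}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\tr}{tr}

\title[Smooth Calabi--Yau compactifications]{Smooth Calabi--Yau compactifications for mirrors of complete intersections in Grassmannians}
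\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batyrev, Ciocan-Fontanine, Kim, and van Straten described mirrors of complete intersections in Grassmannians as subvarieties of tori. We prove that, for every Grassmannian and every Fano multidegree, their Landau--Ginzburg model has a smooth projective compactification whose fiber over infinity is a reduced anticanonical divisor with simple normal crossings. We deduce that every smooth Fano complete intersection in a Grassmannian has a toric Landau--Ginzburg model, and that in all dimensions the mirrors of Calabi--Yau complete intersections compactify to smooth projective Calabi--Yau varieties. The last assertion is also proved for products of Grassmannians and complete flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry assigns to a smooth Fano variety $Y$ a pencil of Calabi--Yau varieties. As a rule, only an affine piece of this pencil can be written down. A conjecture of Przyjalkowski (see~\cite[\S6]{Prz13} and~\cite{PSh26}) asks for a \emph{toric Landau--Ginzburg model} of $Y$. This is a Laurent polynomial that has the correct periods, comes from a toric degeneration of $Y$, and extends to a proper function on a smooth variety with trivial canonical class. It is the last requirement that produces the pencil itself, and smooth compactifications are also the input of the Hodge theory of Landau--Ginzburg models~\cite{KKP17}. They have been constructed for Fano threefolds~\cite{Prz13,Prz17} and for complete intersections in projective spaces~\cite{Prz18}.

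For complete intersections in Grassmannians the affine piece was found in~\cite{BCFKS97} and~\cite{BCFKS98}, see also~\cite{EHX97}. Przyjalkowski and Shramov~\cite{PSh15} transformed it birationally to a Laurent polynomial with the correct periods, and asked to prove that one gets a toric Landau--Ginzburg model~\cite[Problem~4.5]{PSh15}. Doran and Harder~\cite{DH16} related such polynomials to toric degenerations. As far as we know, the smooth compactifications in the literature are confined to small dimensions: see~\cite{BCFKS97} for Calabi--Yau threefolds, and the recent work of Ovcharenko~\cite{Ov26} for several Fano fourfolds in Grassmannians of planes. The Calabi--Yau case has the same gap, since the mirror conjecture of~\cite[\S4.1]{BCFKS97} is stated for a minimal desingularization whose existence is not proved there in general. The difficulty is that the polynomials involved are degenerate with respect to their Newton polytopes, so that toric compactifications are singular.

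In this paper we construct a smooth compactification for all Grassmannians and all multidegrees. We replace the ambient toric variety by a variety of closed chains of flags, which is a cyclic relative of Bott--Samelson and brick varieties (cf.~\cite{Bri05,Es16,CGGS21}). It compactifies the mirror of the Grassmannian introduced by Marsh and Rietsch~\cite{MR20}. The main point is that on this variety the superpotential becomes nondegenerate at infinity. Moreover, its pole orders are governed by an arrangement of points on a circle, and this gives a crepant resolution.

As a consequence, every smooth Fano complete intersection in a Grassmannian has a toric Landau--Ginzburg model, and every Calabi--Yau one has a smooth projective mirror family in the sense of~\cite{BCFKS97}. Our Laurent polynomial differs from that of~\cite{PSh15} by a birational change of variables. For the polynomial of~\cite{PSh15} itself we get the compactification only after removing a subset of codimension at least two from the torus. The second half of~\cite[Problem~4.5]{PSh15}, on the components of the central fiber, is not treated here.

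\medskip

Section~\ref{section:preliminaries} recalls the models and states the main result, Theorem~\ref{theorem:main}, which is proved in Section~\ref{section:main}. In Section~\ref{section:Laurent} we write down a Laurent polynomial and verify that it is a toric Landau--Ginzburg model. Section~\ref{section:flags} deals with complete flag varieties and products, and ends with examples.

\medskip

{\bf Notation and conventions.} The ground field is $\CC$. The symbol $[a,b]$ stands for an interval of integers, and $[f]$ for the constant term of a Laurent polynomial $f$. Degrees refer to the Pl\"ucker embedding. Let $D$ be a simple normal crossing divisor on a smooth variety. We say that several hypersurfaces are \emph{transversal to $D$} at a common point if the differentials of their equations are linearly independent in the fiber of $\Omega^1(\log D)$. Near such a point their intersection is smooth, and $D$ cuts out a reduced simple normal crossing divisor on it.

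\section{Preliminaries}
\label{section:preliminaries}

\subsection{Toric Landau--Ginzburg models}

Let $Y$ be a smooth Fano variety of dimension $N$, and let $\widetilde I^Y_0$ be the constant term of its regularized $I$-series, see~\cite[\S2.1]{PSh15}.

\begin{definition}[{\cite[\S6]{Prz13}}]
A Laurent polynomial $f$ in $N$ variables is a \emph{toric Landau--Ginzburg model} of $Y$ if the following three conditions hold.
\begin{description}
\item[Period condition] The series $\sum [f^r]t^r$ equals $\widetilde I^Y_0$.
\item[Calabi--Yau condition] The torus $(\CC^*)^N$ is a dense open subset of a smooth variety with trivial canonical class on which $f$ extends to a proper morphism to $\CC$.
\item[Toric condition] The variety $Y$ degenerates to a toric variety for which the primitive ray generators of the fan have the Newton polytope of $f$ as their convex hull.
\end{description}
\end{definition}

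For Fano index one, the usual normalizations of $\widetilde I^Y_0$ differ by the effect of adding a constant to $f$. This has no influence on the other two conditions. We use the normalization of Theorem~\ref{theorem:series} below.

\subsection{BCFKS models}

Fix $k,m\ge 2$ and put $n=k+m$. The quiver $\QQ$ of the Grassmannian $\G(k,n)$ has inner vertices $(a,j)\in[1,k]\times[1,m]$, joined by all arrows $(a,j)\to(a+1,j)$ and $(a,j)\to(a,j+1)$. It also has two outer arrows, one entering $(1,1)$ and one leaving $(k,m)$. Let $\TT$ be the torus with coordinates $y_{a,j}$ indexed by the inner vertices. Define Laurent polynomials $W_j$, $j\in\ZZ/n\ZZ$, by
\begin{equation}\label{eq:W}
\begin{aligned}
W_1&=y_{1,1}, & W_j&=\sum_{a=1}^k\frac{y_{a,j}}{y_{a,j-1}},\quad j\in[2,m],\\
W_{m+1}&=\frac1{y_{k,m}}, &\qquad W_{1-a}&=\sum_{j=1}^m\frac{y_{a+1,j}}{y_{a,j}},\quad a\in[1,k-1].
\end{aligned}
\end{equation}

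Let $Y\subset\G(k,n)$ be a smooth complete intersection of degrees $d_1,\ldots,d_l$, where $l\ge 0$ and $d_0=n-d_1-\ldots-d_l>0$. Its dimension is $N=km-l$. Choose any partition
$$\ZZ/n\ZZ=B_0\sqcup\ldots\sqcup B_l$$
into \emph{blocks} of sizes $d_0,\ldots,d_l$, and define $p(j)$ by $j\in B_{p(j)}$. Put
$$F_p=\sum_{j\in B_p}W_j,\qquad L=\{F_1=\ldots=F_l=1\}\subset\TT.$$
The \emph{BCFKS model} of $Y$ is the variety $L$ with the function $F_0$. The level sets of $F_0$ on $L$ form the affine mirror family, in the sense of~\cite{BCFKS97}, of a Calabi--Yau complete intersection of degrees $d_0,\ldots,d_l$.

A \emph{flow of value $e$} is a function $\varphi$ from the arrows of $\QQ$ to $\ZZ_{\ge0}$ that equals $e$ on the outer arrows and has equal inflow and outflow at each inner vertex. Expanding Givental's integral in monomials, one gets the following form of the known formula for the $I$-series.

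\begin{theorem}[{\cite{BCFKS97,MR20}, see~\cite[Theorem~4.3]{PSh15}}]\label{theorem:series}
One has
$$\widetilde I^Y_0=\sum_{e\ge0}t^{d_0e}\prod_{p=0}^l(d_pe)!\;\sum_{\varphi}\prod_{\alpha}\frac1{\varphi(\alpha)!},$$
where $\varphi$ runs over the flows of value $e$, and $\alpha$ over all arrows of $\QQ$.
\end{theorem}

Put $\varepsilon=(-1)^{k-1}$. Our main result is the following.

\begin{theorem}\label{theorem:main}
The variety $L$ is an open subset of a smooth irreducible projective variety $Z$ with a morphism $\w\colon Z\to\PP^1$ extending $F_0$, such that the fibers $Z_\lambda=\w^{-1}(\lambda)$ have the following properties.
\begin{itemize}
\item[(i)] The fiber $Z_\infty$ is a reduced simple normal crossing divisor, and $-K_Z\sim Z_\infty$.
\item[(ii)] For $\lambda\in\CC^*$ the fiber $Z_\lambda$ is smooth unless
$$\lambda^{d_0}=(\zeta_1+\ldots+\zeta_k)^n\prod_{p=0}^l d_p^{d_p}$$
for some distinct $n$-th roots $\zeta_1,\ldots,\zeta_k$ of $\varepsilon$.
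\end{itemize}
\end{theorem}

\begin{corollary}\label{corollary:CY}
Consider a Calabi--Yau complete intersection of positive dimension in a Grassmannian. A general member of its affine mirror family is a dense open subset of a smooth irreducible projective variety $Z_\lambda$ with $K_{Z_\lambda}\sim0$ and $H^i(\OO_{Z_\lambda})=0$ for $0<i<\dim Z_\lambda$.
\end{corollary}

\begin{theorem}\label{theorem:toric}
Every smooth Fano complete intersection in a Grassmannian has a toric Landau--Ginzburg model. It is the restriction of $\w$ to an open torus in $Z\setminus Z_\infty$.
\end{theorem}

\section{Proof of the main result}
\label{section:main}

\subsection{Closed chains of flags}

Let $V$ be a vector space with basis $e_1,\ldots,e_k$, and put $V^a=\langle e_a,\ldots,e_k\rangle$. Consider collections of vectors $v_j\in V$ and complete flags $E_j=(E_j^1\subset\ldots\subset E_j^k=V)$, indexed by $j\in\ZZ$, such that the vectors span $V$ and
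$$v_{j+n}=\varepsilon v_j,\qquad E_{j+n}=E_j,\qquad v_j\in E_j^1,\qquad E_{j-1}^a\subset E_j^{a+1}.$$
Let $X$ be the quotient of the scheme of these collections by the free action of $\GL(V)$. It is closed in a fiber product of flag bundles over the Grassmannian of quotients $\CC^n\to V$, so it is projective. Put
$$D_{0,j}=\{v_j=0\},\qquad D_{a,j}=\{E_j^a=E_{j-1}^a\},\quad a\in[1,k-1].$$
Let $D$ be the union of these subschemes, and let $X^\circ=X\setminus D$.

On $X^\circ$ one has $E_j^{a+1}=E_j^a+E_{j-1}^a$, and hence $E_j^a=\langle v_j,\ldots,v_{j-a+1}\rangle$. Thus $X^\circ$ is the open subset of the Grassmannian where any $k$ consecutive vectors form a basis. Following~\cite{MR20}, define regular functions $W_j$ on $X^\circ$ by
$$v_j\equiv W_jv_{j-1}\mod \langle v_{j-2},\ldots,v_{j-k}\rangle.$$
Lemma~\ref{lemma:torus} below shows that this agrees with~\eqref{eq:W}.

If $E_j$ is opposite to the flag $V^\bullet$, there is a unique lower unitriangular matrix $g_j$ whose columns $g_j^1,\ldots,g_j^a$ span $E_j^a$ for all $a$. If $E_{j-1}$ is also opposite to $V^\bullet$, the incidence conditions say that
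\begin{equation}\label{eq:b}
v_j=b_{0,j}g_j^1,\qquad g_j^a-g_{j-1}^a=b_{a,j}g_j^{a+1},\quad a\in[1,k-1],
\end{equation}
for some scalars $b_{a,j}$. The equation of $D_{a,j}$ is $b_{a,j}=0$. For $a\in[0,k]$ put
$$y_{a,j}=b_{0,j}b_{1,j}\cdots b_{a-1,j},\qquad x_{a,j}=\frac{y_{a,j}}{y_{a,j-1}},$$
so that $y_{0,j}=x_{0,j}=1$. We have $y_{a,j}g_{j-1}^a=y_{a,j}g_j^a-y_{a+1,j}g_j^{a+1}$ for $a\in[1,k-1]$, and $g^k_{j-1}=g^k_j$. Therefore
\begin{equation}\label{eq:v}
v_j=\sum_{a=1}^ky_{a,j}g_{j-1}^a,\qquad y_{a,j}g_j^a\equiv v_j\mod E_{j-1}^{k-1}.
\end{equation}
The first formula for $j$ and the second one for $j-1$ give
\begin{equation}\label{eq:Wx}
W_j=x_{1,j}+\ldots+x_{k,j}.
\end{equation}

\begin{lemma}[{cf.~\cite[\S6]{MR20}}]\label{lemma:torus}
There is an open embedding $\TT\subset X^\circ$ under which the functions $W_j$ restrict to the polynomials~\eqref{eq:W}.
\end{lemma}

\begin{proof}
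Put $g_0=1$ and $v_{1-a}=(-1)^{a-1}e_a$ for $a\in[1,k]$. A point of $\TT$ determines $b_{a,j}$ for $j\in[1,m]$, and then $g_j$ and $v_j$ by~\eqref{eq:b}. By induction, for $j\in[0,m]$ the first $a$ columns of $g_j$ span $\langle v_j,\ldots,v_{j-a+1}\rangle$. The vectors $v_{m+1},\ldots,v_{n-a}$ span $V^{a+1}$. So any $k$ consecutive vectors form a basis. The resulting map $\TT\to X^\circ$ is an injective morphism of smooth varieties of the same dimension, hence an open embedding.

The formulas for $W_1,\ldots,W_m$ follow from~\eqref{eq:v} and~\eqref{eq:Wx}. The formula for $W_{m+1}$ follows from~\eqref{eq:v}, because $v_{m+1}=e_k=g_m^k$. Finally, $W_{1-a}$ is computed modulo $V^{a+2}+E_m^a$, and this space contains $e_a+\big(\sum_{j=1}^mb_{a,j}\big)e_{a+1}$.
\end{proof}

Let $\Aff$ be the affine space with coordinates $b_{a,j}$, where $a\in[0,k-1]$ and $j\in[1,n]$. We extend them to $j\in\ZZ$ by $b_{0,j+n}=\varepsilon b_{0,j}$, and periodically for $a>0$. Let $M_j$ be the lower bidiagonal matrix with units on the diagonal and $-b_{1,j},\ldots,-b_{k-1,j}$ below it. Then~\eqref{eq:b} says that $g_{j-1}=g_jM_j$. Put $M=M_n\cdots M_1$ and $g_0=1$. Let $C\subset\Aff$ be the locally closed subscheme where $M=1$ and the vectors $v_j$ span $V$.

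The collections all of whose flags are opposite to $V^\bullet$ form an open subscheme. It is the product of $C$ and the lower unitriangular group. Any finite set of flags has a common opposite flag, so \emph{the natural morphism $C\to X$ is smooth and surjective}.

At every point of $C$ and for every $a\in[1,k]$,
\begin{equation}\label{eq:span}
\text{the vectors $b_{a-1,j}\,g_j^a$, $j\in\ZZ$, span $V^a$.}
\end{equation}
Indeed, for $a=1$ these are the vectors $v_j$. If~\eqref{eq:span} holds for $a$, then the vectors $g_j^a$ span $V^a$ and lie in the affine hyperplane $e_a+V^{a+1}$. So their consecutive differences span $V^{a+1}$, and it remains to use~\eqref{eq:b}.

The next lemma is the key step. The forms $d\log y_{a,j}$, $a\in[1,k]$, $j\in[1,n]$, trivialize the bundle of $1$-forms on $\Aff$ with logarithmic poles along the coordinate hyperplanes.

\begin{lemma}\label{lemma:key}
Fix a point of $C$. Let $\nu$ be a strictly upper triangular matrix, and let $z_{a,j}$, $a\in[0,k]$, $j\in\ZZ/n\ZZ$, be numbers such that
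\begin{equation}\label{eq:square}
z_{a,j}\,b_{a-1,j-1}=z_{a-1,j}\,b_{a-1,j},\qquad a\in[1,k].
\end{equation}
Suppose that in the fiber of the logarithmic cotangent bundle one has
$$\sum_{a=1}^k\sum_{j=1}^n z_{a,j}\,d\log x_{a,j}+\tr(\nu\,dM)=0.$$
Then the following assertions hold.
\begin{itemize}
\item[(i)] The sum $z_{1,j}+\ldots+z_{k,j}$ does not depend on $j$.
\item[(ii)] There is a linear form on $V$ whose value at $v_{j-1}$ is $z_{0,j}\,e_1^*(v_j)$ for all $j$.
\item[(iii)] If all $z_{0,j}$ vanish, then $\nu=0$ and all $z_{a,j}$ vanish.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Theta_j$ be the diagonal matrix with entries $d\log y_{a,j}$. Then $dM_j=\Theta_jM_j-M_j\Theta_j$. At our point $M_n\cdots M_{j+1}=g_j$ and $M_j\cdots M_1=g_j^{-1}$. Using periodicity, we get
$$dM=\sum_{j=1}^n\big(g_j\Theta_jg_j^{-1}-g_{j-1}\Theta_jg_{j-1}^{-1}\big)=-\sum_{j=1}^ng_{j-1}(\Theta_j-\Theta_{j-1})g_{j-1}^{-1}.$$
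The entries of $\Theta_j-\Theta_{j-1}$ are the forms $d\log x_{a,j}$, and the only relations between these forms are $\sum_jd\log x_{a,j}=0$. Hence $z_{a,j}-(g_{j-1}^{-1}\nu g_{j-1})_{aa}$ does not depend on $j$. Put these $k$ constants on the diagonal of $\nu$. Conjugating a diagonal matrix by a lower unitriangular one does not change its diagonal entries. So the new upper triangular matrix $\nu$ satisfies
$$z_{a,j}=(g_{j-1}^{-1}\nu g_{j-1})_{aa}.$$
Taking the trace gives~(i).

Regard the rows $\nu_1,\ldots,\nu_k$ of $\nu$ as linear forms on $V$. If $\nu_1=\ldots=\nu_{a-1}=0$, the last formula becomes $z_{a,j}=\nu_a(g_{j-1}^a)$. Then~\eqref{eq:square} gives
$$\nu_a\big(b_{a-1,j-1}\,g_{j-1}^a\big)=z_{a-1,j}\,b_{a-1,j}.$$
For $a=1$ this is~(ii). If all $z_{a-1,j}$ vanish, then $\nu_a$ vanishes on $V^a$ by~\eqref{eq:span}. Since $\nu$ is upper triangular, we get $\nu_a=0$, and so all $z_{a,j}$ vanish. Thus~(iii) follows by induction on $a$.
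\end{proof}

\begin{proposition}\label{proposition:X}
The scheme $X$ is smooth and irreducible, $D=\sum D_{a,j}$ is a reduced simple normal crossing divisor, and $K_X+D\sim0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lemma:key}(iii) with $z=0$ says that the $\binom k2$ equations $M=1$ are transversal to the union of the coordinate hyperplanes along $C$. Hence $X$ is smooth and $D$ has simple normal crossings. In particular, the irreducible set $X^\circ$ is dense in $X$.

Consider open chains $(E_0,\ldots,E_n;v_1,\ldots,v_n)$ with the same incidence conditions. They form a tower over the variety $\Fl$ of flags $E_0$. Given $E_{j-1}$, one chooses $E_j^a$ between $E_{j-1}^{a-1}$ and $E_j^{a+1}$ for $a=k-1,\ldots,1$. Each such step is a $\PP^1$-bundle with the section $D_{a,j}$, and
\begin{equation}\label{eq:canonical}
K_{\mathrm{rel}}+D_{a,j}\sim\det E_j^a-\det E_{j-1}^a.
\end{equation}
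The choice of $v_j$ is a line bundle with zero section $D_{0,j}$, and here $K_{\mathrm{rel}}+D_{0,j}\sim0$. Where the vectors span $V$, the condition $E_n=E_0$ defines a smooth subscheme of codimension $\binom k2=\dim\Fl$. Its normal bundle is therefore the pull-back of the tangent bundle of $\Fl$. In the adjunction formula this cancels $K_{\Fl}$, while the classes~\eqref{eq:canonical} sum to zero. All these identifications are $\GL(V)$-equivariant, and the adjoint representation has trivial determinant. So $K_X+D\sim0$.
\end{proof}

\subsection{A unimodular subdivision}

We view $\beta=(\beta_{a,j})\in\RR^{kn}$ as a weight on Laurent monomials, with $\beta(b_{a,j})=\beta_{a,j}$. Let $\Sigma_0$ be the fan of those faces of the positive orthant on which, for every $a$, some coordinate $\beta_{a,j}$ vanishes. By~\eqref{eq:span}, the corresponding open toric subvariety $\Aff_0\subset\Aff$ contains $C$. Put
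$$\rho_p(\beta)=\max\{-\beta(x_{a,j})\mid a\in[0,k],\ j\in B_p\}\ge0,\qquad p\in[0,l].$$

\begin{lemma}\label{lemma:fan}
The fan $\Sigma_0$ has a projective unimodular subdivision $\Sigma$ such that all $\rho_p$ are linear on the cones of $\Sigma$, and $\rho_0+\ldots+\rho_l=1$ at the primitive generator of every ray of $\Sigma$.
\end{lemma}

\begin{proof}
We use a version of the alcove subdivision of~\cite[Chapter~III]{KKMS73}. Treat $\rho_0,\ldots,\rho_l\ge0$ as independent variables, and put $s=\sum d_p\rho_p$. For $a\in[0,k]$ and $j\in\ZZ$ define linear functions of $(\beta,\rho)$, called \emph{heights}, by
$$h_{0,0}=0,\qquad h_{0,j}-h_{0,j-1}=\rho_{p(j)},\qquad h_{a,j}=h_{0,j}+\beta(y_{a,j}).$$
Then $h_{a,j+n}=h_{a,j}+s$. So for $s>0$ the heights give $(k+1)n$ points on a circle of length $s$. The points $h_{0,j}$ cut it into $n$ arcs of lengths $\rho_{p(j)}$, and the other points cut these arcs into \emph{gaps}.

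Subdivide the region $s>0$ by all hyperplanes $h_{a,j}=h_{a',j'}$. A closed chamber is described by the conditions that all gaps are nonnegative and that the gaps of the $j$-th arc sum to $\rho_{p(j)}$. A point is integral exactly when all gaps are integers. Thus a chamber is a product of $l+1$ cones, and the $p$-th factor is the cone over a product of unimodular simplices lying at the level $\rho_p=1$. In particular, at each primitive ray generator $\sum\rho_p=1$ and every gap equals $0$ or $1$.

Let $\Gamma$ be the graph of the map $\beta\mapsto(\rho_0(\beta),\ldots,\rho_l(\beta))$ over the support of $\Sigma_0$. Suppose that all $\rho_p(\beta)$ vanish. As $\sum_j\beta(x_{a,j})=0$, all $\beta(x_{a,j})$ vanish too. Then $\beta_{a,j}$ does not depend on $j$, so $\beta=0$. Hence $\Gamma\cap\{s=1\}$ is compact, and only finitely many of our hyperplanes meet $\Gamma\setminus\{0\}$. Since
$$h_{a+1,j}-h_{a,j}=\beta_{a,j},\qquad h_{a,j}-h_{a,j-1}=\rho_{p(j)}+\beta(x_{a,j}),$$
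the set $\Gamma$ is a union of faces of chambers. On each of these faces every $\rho_p$ is an integral linear function of $\beta$. So they project, preserving their lattices, to the cones of a subdivision $\Sigma_1$ of $\Sigma_0$. This subdivision is projective. Indeed, it is obtained by taking first the linearity domains of the convex function $\sum\rho_p(\beta)$, and then, in each of these, the linearity domains of a finite sum of functions $|h_{a,j}-h_{a',j'}|$.

Now make the star subdivision along each ray of $\Sigma_1$ in turn. The result is a projective simplicial subdivision $\Sigma$ with the same rays, which contains all simplicial cones of $\Sigma_1$, see~\cite[\S11.1]{CLS11}. Call a cone \emph{narrow} if, inside its linear span, it is defined by the nonnegativity of integral linear functions that take only the values $0$ and $1$ on its primitive ray generators. Chambers are narrow, and so are faces of narrow cones. If $r$ is a primitive ray generator of a narrow cone and $\sigma'$ is a facet not containing $r$, then the lattice of the cone is the direct sum of $\ZZ r$ and the lattice of $\sigma'$. It follows that our star subdivisions preserve narrowness, and that narrow simplicial cones are unimodular.
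\end{proof}

\subsection{The pencil}

The toric morphism $\widehat\Aff\to\Aff_0$ given by $\Sigma$ is the blow up of a monomial ideal. Let $\widehat X\to X$ be the blow up of the ideal generated by the same monomials in local equations of the divisors $D_{a,j}$. Since $C$ meets all toric strata transversally, we have
$$\widehat C:=C\times_X\widehat X=C\times_{\Aff_0}\widehat\Aff.$$
Thus $\widehat X$ is smooth and projective, and $\widehat D=\widehat X\setminus X^\circ$ is a simple normal crossing divisor. The logarithmic cotangent bundles of $\widehat X$ and $\widehat C$ are pulled back from $X$ and $C$. In particular $K_{\widehat X}+\widehat D\sim0$.

Let $D_p$ be the sum of the boundary divisors whose rays satisfy $\rho_p=1$, and let $\mu_p$ be its local equation. By Lemma~\ref{lemma:fan},
$$\widehat D=D_0+\ldots+D_l.$$
The functions $\mu_px_{a,j}$ with $a\in[0,k]$ and $j\in B_p$ are regular on $\widehat C$. They have no common zeros, because $\rho_p$ is linear on each cone of $\Sigma$. By~\eqref{eq:Wx} the function $G_p=\mu_pF_p$ is regular.

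\begin{lemma}\label{lemma:relation}
Suppose that $\sum_p\eta_p\,\mu_p\,dF_p=0$ in the fiber of $\Omega^1_{\widehat X}(\log\widehat D)$ at a point $x$, where $\eta_p\in\CC$. Then there is a number $c$ such that $\eta_pG_p(x)=d_pc$ for all $p$. If $\eta_p\mu_p(x)=0$ for all $p$, then all $\eta_p$ vanish.
\end{lemma}

\begin{proof}
Lift $x$ to $\widehat C$, and let $z_{a,j}$ be the value of $\eta_{p(j)}\mu_{p(j)}x_{a,j}$ at the lift. These numbers satisfy~\eqref{eq:square}. By~\eqref{eq:Wx} our relation says that $\sum z_{a,j}\,d\log x_{a,j}$ is a linear combination of the entries of $dM$. So Lemma~\ref{lemma:key} applies. Its assertion~(i) gives the number $c=z_{1,j}+\ldots+z_{k,j}$. If all $\eta_p\mu_p(x)$ vanish, its assertion~(iii) gives $z=0$, and hence $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For $\lambda\in\CC$ let $H_p^\lambda\in|D_p|$ be the hypersurface $G_p=\lambda\mu_p$. At its points the logarithmic forms $d(G_p-\lambda\mu_p)$ and $\mu_p\,dF_p$ coincide. Put
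$$\widehat L=H_1^1\cap\ldots\cap H_l^1.$$

Consider a relation as in Lemma~\ref{lemma:relation} at a point $x\in\widehat L$, with $\eta_0=0$. Then $c=0$, so $\eta_p\mu_p(x)=\eta_pG_p(x)=0$ for $p\ge1$. Thus the relation is trivial, and $H_1^1,\ldots,H_l^1$ are transversal to $\widehat D$. Hence $\widehat L$ is smooth, $\widehat L\cap X^\circ$ is dense in it, and $\Delta=D_0|_{\widehat L}$ is a reduced simple normal crossing divisor. Adjunction gives $K_{\widehat L}+\Delta\sim0$.

Rescaling the vectors $v_j$ multiplies $W_1,\ldots,W_n$ by arbitrary constants with product one. As $B_0\ne\varnothing$, this gives an action of $(\CC^*)^l$ on $X^\circ$ that preserves $\TT$ and rescales $F_1,\ldots,F_l$ by the coordinates of $(\CC^*)^l$, cf.~\cite[\S3]{PSh15}. The open subset $\{F_1\cdots F_l\neq0\}\subset X^\circ$ is then isomorphic to $(\CC^*)^l\times(\widehat L\cap X^\circ)$. So $\widehat L$ is irreducible, and $L$ is a nonempty open subset of it.

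Next, let $x\in\widehat L\cap H_0^\lambda\cap\widehat D$, and assume that $\lambda\ne0$ or $x\in D_0$. Take any relation at $x$. The point $x$ lies on some $D_p$, and $G_p(x)=0$ for this $p$. So again $c=0$, and $\eta_p\mu_p(x)=0$ for $p\ge1$. Also $\lambda\eta_0\mu_0(x)=0$, which under our assumption gives $\eta_0\mu_0(x)=0$. Therefore
\begin{equation}\label{eq:transversal}
H_0^\lambda,H_1^1,\ldots,H_l^1\text{ are transversal to $\widehat D$ at $x$.}
\end{equation}

We resolve the pencil $F_0$ on $\widehat L$ as in~\cite{Prz17,Prz18}. By~\eqref{eq:transversal}, near a base point one has $F_0=u/(u_1\cdots u_r)$, where $u,u_1,\ldots,u_r$ are part of a coordinate system and $\Delta=\{u_1\cdots u_r=0\}$. Blow up the intersection of the zero divisor with one component of $\Delta$, say $\{u=u_1=0\}$. In the two charts the function becomes $u'/(u_2\cdots u_r)$ and $1/(u_1'u_2\cdots u_r)$. So the new polar divisor is the proper transform of $\Delta$. It is still anticanonical, reduced, and has simple normal crossings, and the chosen component no longer contains base points. The members of the pencil with $\lambda\in\CC$ do not change, since the center is a Cartier divisor on each of them. Doing this for all components of $\Delta$, we get a morphism $\w\colon Z\to\PP^1$ satisfying~(i), with $Z_\lambda\cong\widehat L\cap H_0^\lambda$ for $\lambda\in\CC$.

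Finally, let $x$ be a singular point of $Z_\lambda$ with $\lambda\in\CC^*$. By~\eqref{eq:transversal} it lies in $X^\circ$, so we may take $\mu_p=1$. There is a nontrivial relation at $x$. No $F_p$ vanishes at $x$, so $c\ne0$, and we normalize $c=1$. Then $\eta_0=d_0/\lambda$, and $\eta_p=d_p$ for $p\ge1$. When lifting $x$ to $C$, we may take any general linear form on $V$ as $e_1^*$. Hence Lemma~\ref{lemma:key}(ii) gives an operator $\phi$ on $V$ with
$$\phi(v_{j-1})=\eta_{p(j)}v_j\quad\text{for all $j$}$$
(for $l=0$ this description of critical points is due to Karp~\cite{Ka19}). In the basis $v_{j-k},\ldots,v_{j-1}$ one finds $\tr\phi=\eta_{p(j)}W_j=c=1$. Moreover, $\phi$ has a cyclic vector, and $\phi^n=\varepsilon q$ with $q=\lambda^{-d_0}\prod d_p^{d_p}$. So the eigenvalues of $\phi$ are $q^{1/n}\zeta_i$ for distinct $n$-th roots $\zeta_i$ of $\varepsilon$. This gives $q(\sum\zeta_i)^n=1$ and proves~(ii).
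\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:CY}]
Let the degrees be $d_0,\ldots,d_l$, so that $N\ge2$. A general fiber $Z_\lambda$ is smooth, meets $L$, and has trivial canonical class by adjunction. The variety $Z$ is rational, being birational to the quotient of $\TT$ by a subtorus. The exact sequence $0\to\OO_Z(K_Z)\to\OO_Z\to\OO_{Z_\lambda}\to0$ and Serre duality now give $h^0(\OO_{Z_\lambda})=1$ and the required vanishing.
\end{proof}

\section{The Laurent polynomial}
\label{section:Laurent}

Here we prove Theorem~\ref{theorem:toric}. We apply the change of variables of~\cite{PSh15} to another open torus in $X^\circ$, the one given by Lusztig's coordinates (cf.~\cite{LT17}). The constructions of $X$ and $Z$ are compatible with shifting the index $j$, so we may assume that $1\in B_0$.

Put $\Pi=\{(a,j)\mid a\in[1,k],\ j-a\in[1,m]\}$, and identify $(a,j)\in\Pi$ with the inner vertex $(a,j-a)$ of $\QQ$. By a \emph{path} we mean the set of inner vertices on an oriented path joining the two outer arrows. For each $j\in[2,n]$ a path contains exactly one element $(a,j)\in\Pi$. Let $\TT'$ be the torus with coordinates $t_{a,j}$, $(a,j)\in\Pi$, and put $t_{a,j}=0$ for $(a,j)\notin\Pi$. Write
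$$\omega_{a,j}=v_{j-a+1}\wedge\ldots\wedge v_j.$$

\begin{lemma}\label{lemma:Lusztig}
There is an open embedding $\TT'\subset X^\circ$ such that
$$W_1=\sum_{\text{\rm paths }P}\ \prod_{(a,j)\in P}\frac1{t_{a,j}},\qquad W_j=\sum_at_{a,j},\quad j\in[2,n].$$
On $\TT'$ one has $v_{m+a}=e_a$, and for $j-a\in[0,m]$ the coefficient of $e_1\wedge\ldots\wedge e_a$ in $\omega_{a,j}$ is a Laurent monomial.
\end{lemma}

\begin{proof}
Put $u_j^{k+1}=0$, and put $u_j^a=e_{j-m}$ for $j\in[a+m,n]$. Define $u_j^a$ for $j\in[a,a+m-1]$ by descending induction on $j$ from
\begin{equation}\label{eq:u}
u_j^{a+1}=u_j^a-t_{a,j}u_{j-1}^a.
\end{equation}
This identity then holds for all $j\in[a+1,n]$. Put $v_j=u_j^1$ for $j\in[1,n]$. Induction on $a$ gives
\begin{equation}\label{eq:uv}
u_j^{a+1}\equiv v_j-(t_{1,j}+\ldots+t_{a,j})v_{j-1}\mod\langle v_{j-2},\ldots,v_{j-a}\rangle.
\end{equation}
Hence $\omega_{a,j}=u^1_{j-a+1}\wedge\ldots\wedge u_j^a$. For $j-a\in[0,m]$ the vector $u_j^a$ lies in $V^a$, and its coefficient at $e_a$ is $\prod_{i=j+1}^{a+m}t_{a,i}^{-1}$. This proves the assertion about $\omega_{a,j}$. Its cases $a=k$ and $a=j$ show that any $k$ cyclically consecutive vectors form a basis. These monomials also determine all $t_{a,j}$. So $\TT'\to X^\circ$ is injective, and thus is an open embedding.

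The formula for $W_j$ with $j>k$ is~\eqref{eq:uv} for $a=k$. For $j\in[2,k]$ use~\eqref{eq:uv} with $a=j-1$, together with $u_j^j\in V^j=\langle v_0,\ldots,v_{j-k}\rangle$. Finally, $\varepsilon W_1$ is the coefficient of $e_k$ in $u_1^1$. Expand $u_1^1$ by repeated use of $u_{j-1}^a=(u_j^a-u_j^{a+1})/t_{a,j}$. The terms ending in $e_k$ correspond to paths, and each of them has the sign $(-1)^{k-1}=\varepsilon$.
\end{proof}

Let the torus $T=(\CC^*)^l$ with coordinates $\tau_1,\ldots,\tau_l$ act on $\TT'$ by $t_{a,j}\mapsto t_{a,j}/\tau_{p(j)}$, where $\tau_0=1$. This divides $F_p$ by $\tau_p$ for $p\ge1$, and multiplies $W_1$ by $\prod\tau_p^{d_p}$. The quotient $\Y=\TT'/T$ is a torus of dimension $N$. The rule
$$t\mapsto\big(F_1(t),\ldots,F_l(t)\big)\cdot t$$
defines a birational map $\iota\colon\Y\dasharrow Z$. The function $\w\circ\iota$ is the Laurent polynomial
\begin{equation}\label{eq:f}
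f_Y=\sum_{j\in B_0\setminus\{1\}}W_j+W_1\prod_{p=1}^lF_p^{d_p}.
\end{equation}

\begin{lemma}\label{lemma:embedding}
Consider a birational map from a torus to $Z$ such that the pull-back of $\w$ is a Laurent polynomial. Then this map is an open embedding on its domain of definition.
\end{lemma}

\begin{proof}
Take a top degree form on $Z$ with divisor $-Z_\infty$. Its pull-back is regular on the torus, since the map is defined in codimension one and its image avoids $Z_\infty$. As $Z_\infty$ is reduced and has normal crossings, the form has at most simple poles on every smooth birational model of $Z$, in particular on $(\PP^1)^N$. So its pull-back is a nonzero invariant form on the torus. Therefore the map is \'etale where it is defined, and Zariski's main theorem applies.
\end{proof}

\begin{remark}\label{remark:PSh}
Lemma~\ref{lemma:embedding} applies to the Laurent polynomials of~\cite{PSh15}. Thus $Z\setminus Z_\infty$ compactifies them as well, after a subset of codimension at least two is removed from the torus.
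\end{remark}

\begin{proposition}\label{proposition:CY}
The map $\iota$ is an open embedding. In particular, $f_Y$ satisfies the Calabi--Yau condition.
\end{proposition}

\begin{proof}
We show that the action map $T\times\TT'\to X^\circ$ extends to a morphism $\CC^l\times\TT'\to\widehat X\setminus D_0$. Then $\iota$ is a morphism to $\widehat L\setminus\Delta\subset Z$, and Lemma~\ref{lemma:embedding} completes the proof.

For $j\in[1,n]$ put $\gamma_j=\prod_{i=j+1}^n\tau_{p(i)}$, so that $\gamma_j$ divides $\gamma_{j-1}$. By~\eqref{eq:u}, the action multiplies the $a$-th coordinate of $v_j$ by $\gamma_j/\gamma_{m+a}$. We claim that each $\omega_{a,j}$ is a nowhere vanishing regular multivector on $\CC^l\times\TT'$ times the Laurent monomial
$$
\begin{cases}
\gamma_1\cdots\gamma_j/(\gamma_{m+1}\cdots\gamma_{m+j}),&\text{if } j-a<0,\\
\gamma_{j-a+1}\cdots\gamma_j/(\gamma_{m+1}\cdots\gamma_{m+a}),&\text{if } j-a\in[0,m],\\
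1,&\text{if } j-a>m.
\end{cases}
$$
In the second case this monomial is the factor acquired by the coefficient of $e_1\wedge\ldots\wedge e_a$. That coefficient is invertible on $\TT'$ by Lemma~\ref{lemma:Lusztig}, and the factors acquired by the other coefficients are divisible by this one. In the first case $\omega_{a,j}$ is, up to a sign, the product of $\omega_{j,j}$ and the last $a-j$ basis vectors, and the same argument applies. In the third case $\omega_{a,j}$ is constant.

So the vectors $v_j$ and the flags $E_j$ extend, and we get a morphism $\CC^l\times\TT'\to X$. Lift it locally to $C$. By~\eqref{eq:v}, on $C$ one has
$$\omega_{a,j}=y_{1,j-a+1}\cdots y_{a,j}\cdot g_j^1\wedge\ldots\wedge g_j^a.$$
Compare $\omega_{a,j}$ with $\omega_{a-1,j-1}$. We find that for $a\in[1,k]$ and $j\in[1,n]$ the function $y_{a,j}$ pulls back to a unit times
$$\gamma_j/\gamma_{\kappa(a,j)},\qquad\text{where }\kappa(a,j)=\max\big(j,\,m+\min(a,j)\big).$$

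Give the variables $\tau_1,\ldots,\tau_l$ weights $r_1,\ldots,r_l\ge0$, put $r_0=0$, and let $\beta=\beta(r)$ be the induced weight. Since $\kappa$ is nondecreasing in $j$, for $j\in[2,n]$ we have $-\beta(x_{a,j})\le r_{p(j)}$, with equality when $(a,j)\in\Pi$. Also $\beta(x_{a,1})\ge0$, because $y_{a,n}$ is a unit. Thus $\rho_p(\beta)=r_p$ for all $p$. The heights from the proof of Lemma~\ref{lemma:fan} are
$$h_{0,j}=r_{p(1)}+\ldots+r_{p(j)},\qquad h_{a,j}=h_{0,\kappa(a,j)}.$$
No difference of heights changes sign as $r$ varies, so all points $(\beta(r),r)$ lie in one chamber. The $l$ basis vectors $r$ give integral points at level one in distinct factors of this chamber. They are therefore ray generators and span a simplicial face, which gives a cone of $\Sigma$. Hence our morphism lifts to $\widehat X$. Its image avoids $D_0$, since $\rho_0$ vanishes on this cone.
\end{proof}

\begin{proposition}\label{proposition:period}
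The polynomial $f_Y$ satisfies the period condition.
\end{proposition}

\begin{proof}
Consider the degree in the variables $t_{a,j}$ with a fixed $j$. It shows that $[\prod W_j^{r_j}]=0$ unless all exponents $r_j$ are equal. Hence $[f_Y^r]=0$ unless $r=d_0e$, and
$$[f_Y^{d_0e}]=\frac{\prod_{p=0}^l(d_pe)!}{(e!)^n}\,\big[(W_1\cdots W_n)^e\big].$$
The terms of $W_1^e$ correspond to ordered $e$-tuples of paths, and each tuple defines a flow $\varphi$ of value $e$. Let $\varphi(v)$ be its inflow at an inner vertex $v$. To recover a tuple from $\varphi$, one distributes at every vertex the arriving paths among the outgoing arrows. So $\varphi$ comes from $e!\prod_v\varphi(v)!/\prod_\alpha\varphi(\alpha)!$ tuples. The coefficient of $\prod t_v^{\varphi(v)}$ in $(W_2\cdots W_n)^e$ is $(e!)^{n-1}/\prod_v\varphi(v)!$. Therefore
$$\big[(W_1\cdots W_n)^e\big]=(e!)^n\sum_\varphi\prod_\alpha\frac1{\varphi(\alpha)!},$$
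which agrees with Theorem~\ref{theorem:series}.
\end{proof}

For the last condition we combine the degeneration of the Grassmannian from~\cite{FFL17} with binomial equations as in~\cite{ILP13} and~\cite{DH16}.

\begin{proposition}\label{proposition:degeneration}
The polynomial $f_Y$ satisfies the toric condition.
\end{proposition}

\begin{proof}
Let $Q\subset\RR^\Pi$ be the chain polytope. It consists of the nonnegative vectors whose sum along each path is at most $1$. Let $R$ be the graded semigroup ring with basis $\chi^{s,u}$, $u\in sQ\cap\ZZ^\Pi$. It is normal, hence Cohen--Macaulay. By~\cite{St86}, the ring $R$ is generated by the indicator vectors of antichains in degree one, and $\dim R_s$ is the number of plane partitions in a $k\times m\times s$ box. This number equals $h^0(\G(k,n),\OO(s))$. The Pl\"ucker coordinates restrict on a big cell to the minors of all sizes of a generic $k\times m$ matrix. For an antidiagonal term order their leading monomials are exactly the antichains. So $R$ is an initial algebra of the Pl\"ucker ring. Thus there is a flat family of graded rings over $\Aff^1$ with fiber $R$ over $0$ and the Pl\"ucker ring elsewhere, see~\cite[Chapter~11]{Stu96}.

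Let $\delta_p$ be the indicator vector of $\Pi_p=\{(a,j)\in\Pi\mid j\in B_p\}$. Let $\pi$ be the projection along $\delta_1,\ldots,\delta_l$, so that $\pi(\ZZ^\Pi)$ is the cocharacter lattice of $\Y$. Call a vector \emph{reduced} if its minimum on $\Pi_p$ is zero for all $p\ge1$. Every point of $s\pi(Q)$ has a unique reduced preimage. This preimage lies in $sQ$, and it is integral if the point is.

The sum of $\delta_p$ along any path is $d_p$ for $p\ge1$. So $\chi^{s,u}$ is divisible by $\chi^{d_p,\delta_p}$ in $R$ whenever $u\ge\delta_p$. Hence the quotient of $R$ by the binomials
$$\chi^{d_p,\delta_p}-\chi^{d_p,0},\qquad p\in[1,l],$$
is spanned by the monomials with reduced $u$. It follows that this quotient is the semigroup ring of the cone over $\pi(Q)$. Its dimension is $\dim R-l$, so the binomials form a regular sequence. Extend them to homogeneous elements of our family that give the equations of $Y$ over $1\in\Aff^1$. They form a regular sequence in the fibers over an open set containing $0$ and $1$. This gives a flat degeneration of $Y$ to the toric variety of the polytope $\pi(Q)$.

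It remains to find the dual of the Newton polytope of $f_Y$. There is no cancellation in~\eqref{eq:f}. So a reduced weight $u$ is at least $-1$ on all monomials of $f_Y$ if and only if $u\ge-1$ on $\Pi_0$ and the sum of $u$ along each path is at most $1$. Each path meets $\Pi_0$ in $d_0-1$ elements, so this means that $u+\delta_0\in d_0Q$. Thus the dual polytope is the lattice polytope $d_0\pi(Q)-\pi(\delta_0)$. Therefore the Newton polytope is reflexive, and its vertices are the primitive ray generators of the normal fan of $\pi(Q)$.
\end{proof}

Propositions~\ref{proposition:CY}, \ref{proposition:period}, and~\ref{proposition:degeneration} together prove Theorem~\ref{theorem:toric}.

\section{Complete flags and products}
\label{section:flags}

The mirror of the variety $\Fl_n$ of complete flags in $\CC^n$ (see~\cite{Gi97,BCFKS98}) is defined on the torus with coordinates $y_{a,j}$, $1\le a<j\le n$. Put $y_{j,j}=1$. The role of~\eqref{eq:W} is played by the polynomials
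$$W_j=\sum_{a<j}\frac{y_{a,j}}{y_{a,j-1}},\quad j\in[2,n],\qquad W'_a=\sum_{j>a}\frac{y_{a+1,j}}{y_{a,j}},\quad a\in[1,n-1].$$
For a product of Grassmannians and complete flag varieties, let $\TT$ be the product of their tori. Divide the polynomials of all factors into nonempty blocks $B_0,\ldots,B_l$. Let $F_p$ be a linear combination, with arbitrary nonzero coefficients, of the polynomials in $B_p$. The common level sets of $F_0,\ldots,F_l$ are the affine mirrors of Calabi--Yau complete intersections in the product.

\begin{theorem}\label{theorem:products}
For general $\lambda\in\CC^{l+1}$ the subvariety
$$\{F_0=\lambda_0,\ldots,F_l=\lambda_l\}\subset\TT$$
is open and dense in a smooth projective scheme with trivial canonical class. If $l=0$, then $F_0\colon\TT\to\CC$ has a smooth projective compactification satisfying Theorem~\ref{theorem:main}(i).
\end{theorem}

\begin{proof}
We first construct the pair $(X,D)$ for $\Fl_n$, using the resolution of Richardson varieties from~\cite{Bri05}. Let $X_+$ parametrize collections of complete flags $E_j$ in $\CC^j=\langle e_1,\ldots,e_j\rangle$, $j\in[1,n]$, with $E_{j-1}^a\subset E_j^{a+1}$. This is a tower of $\PP^1$-bundles. The divisors $\{E_j^a=E_{j-1}^a\}$, $a<j$, form a simple normal crossing divisor $D_+$. By~\eqref{eq:canonical}, the class $K_{X_+}+D_+$ is $\sum_a\det E_n^a$, which is half of the pull-back of $K_{\Fl_n}$.

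The upper unitriangular group $U_+$ acts on $X_+$. The second formula in~\eqref{eq:b} defines a chart on $X_+$, an affine space with coordinates $b_{a,j}=y_{a+1,j}/y_{a,j}$. The $U_+$-translates of this chart cover $X_+$. Put $x_{a,j}=y_{a,j}/y_{a,j-1}$ and $u_j^a=y_{a,j}g_j^a$. Then $u_j^j=e_j$ and $u_j^a=u_j^{a+1}+x_{a,j}u_{j-1}^a$, so
$$u_j^1\in e_j+W_je_{j-1}+\CC^{j-2}.$$
Hence the generators of the lines $E_j^1$ identify $X_+\setminus D_+$ with $U_+$, and $W_j$ with the entries next to the diagonal. In particular, $U_+$ changes $W_j$ by additive constants.

Define $X_-$ and $U_-$ in the same way for the reversed basis, and put $X=X_+\times_{\Fl_n}X_-$. The Lie algebras of $U_+$, of $U_-$, and of any Borel subgroup together span $\mathfrak{gl}_n$, since a nilpotent diagonal matrix is zero. Thus the action map $U_+\times U_-\times\Fl_n\to\Fl_n\times\Fl_n$ is smooth, and so is its base change
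\begin{equation}\label{eq:action}
U_+\times U_-\times X\to X_+\times X_-.
\end{equation}
Therefore $X$ is smooth, $D=D_++D_-$ has simple normal crossings on it, and $K_X+D\sim0$ by adjunction. The complement of $D$ is the intersection of two big cells in $\Fl_n$. It contains the torus of the chart of $X_+$. On this torus the functions coming from $X_-$ are the entries $(g_n)_{a+1,a}=W'_a$.

For a product, take the product of the pairs $(X,D)$. Define $\rho_p$ as the maximum of zero and the pole orders of the monomials $x_{a,j}$ occurring in $F_p$, where the functions $W'_a$ are expanded in the chart of $X_-$. For a chart of $X_\pm$ use the whole positive orthant and the heights $h_{a,j}=\beta(y_{a,j})+\sum_{i=2}^j\rho_{p(i)}$. On the graph $\Gamma$ they satisfy $h_{a,a}\le h_{a,j}\le h_{j,j}$. So they lie on a segment which the points $h_{j,j}$ cut into pieces of lengths $\rho_{p(j)}$. We compare only heights on the same segment or circle. The chambers then have the same description by gaps as before, and the proof of Lemma~\ref{lemma:fan} applies unchanged. We get a smooth projective variety $\widehat X$ with an anticanonical divisor $\widehat D=\sum D_p$ such that all $\mu_pF_p$ are regular.

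We claim that at any point $x\in\widehat X$ the logarithmic forms $\mu_p\,dF_p$ with $x\in D_p$ are linearly independent. Over a flag factor, lift $x$ to a point of $U_+\times U_-\times X$ that~\eqref{eq:action} sends to the product of the two charts. Near this point each $W_j$ or $W'_a$ differs from the corresponding sum of monomials by a regular function. The differential of that function disappears after multiplication by $\mu_p(x)=0$. So a relation between our forms gives a relation $\sum z_{a,j}\,d\log x_{a,j}=0$ on each factor. On a Grassmannian factor all $z_{0,j}$ vanish, and the relation is trivial by Lemma~\ref{lemma:key}(iii). On a flag factor it is trivial because the monomials $x_{a,j}$ are multiplicatively independent and~\eqref{eq:action} is smooth. This proves the claim.

Consider an open stratum of $\widehat X$. By the claim, the hypersurfaces $H_p^{\lambda_p}$ for which $D_p$ contains the stratum cut it transversally, in a subvariety that does not depend on $\lambda$. The remaining $F_p$ are regular on this subvariety. By generic smoothness, for general $\lambda$ the hypersurfaces $H_0^{\lambda_0},\ldots,H_l^{\lambda_l}$ are transversal to $\widehat D$. Their intersection is smooth, and its canonical class is trivial by adjunction. It has no components in $\widehat D$, and by a dimension count it has none in $X^\circ\setminus\TT$. For $l=0$ the claim is~\eqref{eq:transversal} at the base points, and the pencil is resolved as in Section~\ref{section:main}.
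\end{proof}

Our method does not cover the remaining flag varieties considered in~\cite{BCFKS98}.

\begin{problem}
Extend Theorem~\ref{theorem:products} to all partial flag varieties. Decide whether the subset of codimension two in Remark~\ref{remark:PSh} can always be avoided by choosing another smooth compactification.
\end{problem}

\begin{example}
Let $Y$ be the section of $\G(3,6)$ by a quadric and three hyperplanes, studied in~\cite[\S4]{PSh15}. Take the blocks $B_0=\{1\}$, $\{2,6\}$, $\{3\}$, $\{4\}$, and $\{5\}$. In suitable coordinates on $\Y$, formula~\eqref{eq:f} reads
\begin{multline*}
f_Y=\frac{(1+x_1)^2}{x_1}(1+x_2)(1+x_3)(1+x_4+x_5)\cdot\\
\cdot\left(\frac1{x_2x_3x_4}+\frac{(1+x_2)(1+x_3)}{x_2x_3}+\frac1{x_5}\right).
\end{multline*}
Its constant term series starts with $1+12t+756t^2$, as in~\cite{PSh15}. A sum of three distinct sixth roots of unity has sixth power $0$, $1$, or $64$. So for $\lambda\notin\{0,4,256,\infty\}$ the fiber $Z_\lambda$ is a smooth Calabi--Yau fourfold.
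\end{example}

\begin{example}
Let $Y$ be a section of $\G(2,7)$ by six hyperplanes. The fibers $Z_\lambda$ form the mirror family of the Calabi--Yau threefold cut out by seven hyperplanes. By Theorem~\ref{theorem:main}(ii), they are smooth for all $\lambda\in\CC^*$ other than $\big(2\cos(r\pi/7)\big)^7$, $r=1,3,5$.
\end{example}

\end{document}
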